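# From transport noise to space-time white noise in the 2D Euler equations: the exact criterion and the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flandoli and Luo proved that white-noise solutions of the 2D Euler equations with a particular rescaled transport noise converge in law to the Navier–Stokes equations driven by space-time white noise. We show, for every viscosity and every sequence of isotropic noises, that this convergence holds if and only if each fixed Fourier coefficient of the noise tends to zero. In particular, four Brownian motions suffice. We also determine the rate of convergence in Wasserstein distance on path space, up to a power of the logarithm of the rate. For the Flandoli–Luo noise, the distance in $C([0,T];H^{-s})$, $1<s\le2$, is $(\log N)^{-s/2}$ up to powers of $\log\log N$.

## 1. Setting and results

### 1.1 The equations

Let $\mathbb T^2=\mathbb R^2/2\pi\mathbb Z^2$ carry normalized Lebesgue measure. Frequencies range over $\mathbb Z_0^2=\mathbb Z^2\setminus\{0\}$. For a mean-zero distribution $f=\sum f_le^{il\cdot z}$, put $f_0=0$ and $\|f\|_\alpha^2=\sum|l|^{2\alpha}|f_l|^2$. Its velocity field is $u[f]=\nabla^\perp\Delta^{-1}f$. The symmetrized Euler nonlinearity is $B(f,g)=-\frac12(u[f]\cdot\nabla g+u[g]\cdot\nabla f)$, that is,
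$$B(f,g)_l=\sum_{m+q=l}b(m,q)f_mg_q,\qquad b(m,q)=\tfrac12(m^\perp\cdot q)\big(|q|^{-2}-|m|^{-2}\big).$$
Write $B(f)=B(f,f)$. Let $\mu$ be the law of real mean-zero white noise, the enstrophy measure. The series for $B_l(\omega)$ converges in $L^2(\mu)$ and agrees with the definition used in [FL]; see the appendix there.

Choose unit vectors $a_k=a_{-k}$ orthogonal to $k$. A *spectrum* is a family $\theta_k=\theta_{-k}\ge0$ such that
$$\sum_k\theta_k^2\,a_k\otimes a_k=\tfrac12I .$$
Then $\sum\theta_k^2=1$. Every radial family with this normalization is a spectrum.

Let $\mathcal T_kf=e^{ik\cdot z}a_k\cdot\nabla f$. Let $W^k=\overline{W^{-k}}$ be complex Brownian motions with $[W^k,W^{k'}](t)=t\mathbf 1_{k+k'=0}$. For $\nu>0$ consider
$$d\omega=B(\omega)\,dt+2\sqrt\nu\sum_k\theta_k\mathcal T_k\omega\circ dW^k,\tag{E}$$
$$d\bar\omega=\big(\nu\Delta\bar\omega+B(\bar\omega)\big)dt+\sqrt{2\nu}\sum_k|k|e^{ik\cdot z}dW^k.\tag{NS}$$
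Both have the Itô form $d\omega=(\nu\Delta\omega+B(\omega))dt+dM$. For (E),
$$dM_l=2i\sqrt\nu\sum_k\theta_k(a_k\cdot l)\,\omega_{l-k}\,dW^k .$$

A *white-noise solution* of either equation is an adapted process, on some filtered space carrying the $W^k$, such that:

- its paths lie in $C([0,T];H^{-1-})=\bigcap_{s>1}C([0,T];H^{-s})$;
- $\omega(t)$ has law $\mu$ for each $t$;
- the Itô equation holds mode by mode.

Such solutions of (E) exist for every radial spectrum [LZ, Theorem 1.1]. Our results apply to all of them: we assume no uniqueness, Markov property or time-reversal property. For (NS), white-noise solutions exist and are unique in law [DD, AF]. Uniqueness also follows from Proposition 4 below.

For a white-noise solution $\omega$ of (E), define
$$\mathcal W_{p,s}(\omega)=\inf\Big\|\sup_{t\le T}\|\omega(t)-\bar\omega(t)\|_{-s}\Big\|_{L^p},$$
where the infimum is over all couplings with the white-noise solution $\bar\omega$ of (NS).

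### 1.2 Previous results

Up to a rescaling of the torus, Flandoli and Luo [FL] consider
$$\theta^N_k=\varepsilon_N|k|^{-1}\mathbf 1_{|k|\le N},\qquad \varepsilon_N\asymp(\log N)^{-1/2}.\tag{1.1}$$
They prove convergence in law to $\bar\omega$. Their 2018 preprint requires $\nu$ to exceed an explicit constant, and the published version removes this restriction.

Luo and Zhu [LZ] treat $\theta_k\propto|k|^{-\gamma}\mathbf 1_{|k|\le N}$ for $\frac12<\gamma\le1$, and also the mSQG equations. For linear equations, Huang [H] treats manifolds and general covariances whose operator norm tends to zero, and Jiao and Romito [JR] treat pseudo-transport noise.

All these white-noise results are qualitative, and in our setting their hypotheses force $\sup_k\theta_k\to0$. Rates are known for $L^2$ initial data, where the limit is deterministic [G, FGL]. The absence of rates for white-noise data is pointed out in [H].

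### 1.3 New results

Fix $\nu>0$, $T>0$, $s\in(1,2]$ and $p\in(1,\infty)$. Constants in the statements depend only on these parameters unless indicated. Put
$$\rho=\sum_k\frac{\theta_k^2}{|k|},\qquad \delta=\Big(\sum_k\theta_k^{2s}\Big)^{1/2}.$$
Both lie in $(0,1]$.

**Theorem 1 (exact criterion).** There are $c,C,\alpha>0$ such that, for every spectrum and every white-noise solution of (E),
$$c\rho^4\le\mathcal W_{p,s}(\omega)\le C\rho^\alpha .$$
White-noise solutions with spectra $\theta^n$ converge in law to $\bar\omega$ in $C([0,T];H^{-1-})$ if and only if $\theta^n_k\to0$ for every fixed $k$.

**Theorem 2 (sharp rate).** For every spectrum and every white-noise solution of (E),
$$\mathcal W_{p,s}(\omega)\le C\delta\log^C(2/\delta).$$
If moreover $\theta_k\le\Theta/|k|$ for all $k$ and some $\Theta\ge1$, then
$$\mathcal W_{p,s}(\omega)\ge c_\Theta\,\delta\log^{-3/2}(2/\delta).$$

The extra hypothesis holds, with an absolute $\Theta$, for every radially nonincreasing spectrum. For example, $\theta_k\propto|k|^{-\gamma}\mathbf 1_{|k|\le N}$ with $0\le\gamma<1$ gives the rate $N^{-\min(s-1,\,s(1-\gamma))}$ up to powers of $\log N$.

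**Corollary 3.** For the Flandoli–Luo noise (1.1), every $\nu>0$ and all large $N$,
$$\frac{c}{(\log N\,\log\log N)^{s/2}}\le\mathcal W_{p,s}(\omega^N)\le\frac{C(\log\log N)^C}{(\log N)^{s/2}}.$$

**Example.** Take $\theta_k=\frac12$ at $(\pm N,0)$ and $(0,\pm N)$, and $\theta_k=0$ elsewhere. For $N=2^n$ this spectrum is radial, so solutions exist. The noise is
$$\sqrt{2\nu}\,\big[\partial_2\omega\circ(\cos Nz_1\,d\beta^1+\sin Nz_1\,d\beta^2)+\partial_1\omega\circ(\cos Nz_2\,d\beta^3+\sin Nz_2\,d\beta^4)\big].$$
Here $\rho=1/N$, so four real Brownian motions produce space-time white noise in the limit, although $\sup_k\theta_k=\frac12$. This also shows that the lower bound in Theorem 2 needs an extra hypothesis.

We do not claim that the logarithmic factors, or the exponents in Theorem 1, are optimal.

Section 3 reduces both upper bounds to coupling the driving martingales. Sections 4 and 5 construct two different couplings. Section 6 proves the lower bounds.

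## 2. Preliminaries

From now on, constants depend only on $\nu,T,s$ unless a subscript indicates otherwise. Let $S(t)=e^{\nu t\Delta}$. For $K\ge2$, let $\Pi=\Pi_K$ be the projection onto frequencies $|l|\le K$, and let $E_K$ be the space of real mean-zero fields with these frequencies.

For a family of random variables, write $X\prec\kappa$ if, uniformly over the family,
$$\|X\|_{L^r}\le C(r\log K)^C\kappa\qquad\text{for all }r\ge2 .$$
We use three rules.

**(R1)** These bounds can be multiplied, summed and integrated, by the Hölder and Minkowski inequalities.

**(R2)** A maximum of $O(K^C)$ variables that are $\prec\kappa$ is $\prec\kappa$: use the moment of order $r+\log K$. By Bernstein's inequality, pointwise bounds for trigonometric polynomials of degree $O(K)$ therefore give sup-norm bounds. If a continuous process satisfies $X(t)\prec\kappa$ and $X(t)-X(t')\prec K^C\kappa|t-t'|^{1/2}$, then $\sup_t|X|\prec\kappa$. For this, apply Kolmogorov's criterion on each interval of a grid of mesh $K^{-2C}$.

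**(R3)** Let $f$ and $G_j$ be $E_K$-valued processes, with $G_j$ predictable, and let $\beta^j$ be independent real Brownian motions. If $\|f\|_\alpha\prec\kappa$ and $\sum_j\|G_j\|_\alpha^2\prec\kappa^2$ at each time, then
$$\Big\|\int_0^tS(t-t')f\,dt'\Big\|_{\alpha+2}\prec\kappa,\qquad\Big\|\sum_j\int_0^tS(t-t')G_j\,d\beta^j\Big\|_{\alpha+1}\prec\kappa .$$
This follows from the Burkholder inequality and $\int_0^T\min(K^2,1/t)\,dt\le C\log K$.

**The nonlinearity.** For $l=m+q$ we have $|m^\perp\cdot q|\le|l|\min(|m|,|q|)$ and $\big||m|^2-|q|^2\big|\le2|l|\max(|m|,|q|)$. Hence
$$|b(m,q)|\le\frac{|l|^2}{|m||q|}.\tag{2.1}$$
The identity $B(f,g)=-\frac12\nabla^\perp\cdot\operatorname{div}(u[f]\otimes u[g]+u[g]\otimes u[f])$ gives
$$\begin{aligned}\|B(f,g)\|_{-2}&\le C\big\||u[f]|\,|u[g]|\big\|_{L^2},\\ \|B(f,g)\|_{-1}&\le C\big(\|f\|_0\|u[g]\|_\infty+\|f\|_{-1}\|\nabla u[g]\|_\infty\big).\end{aligned}\tag{2.2}$$

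Write ${:}\omega_m\omega_q{:}=\omega_m\omega_q-\mathbb E\,\omega_m\omega_q$. For $\omega\sim\mu$, Wick's formula and hypercontractivity give
$$\Big\|\sum c_{mq}\,{:}\omega_m\omega_q{:}\Big\|_{L^r}\le Cr\Big(\sum|c_{mq}|^2\Big)^{1/2}.\tag{2.3}$$
The sum $\sum_{m+q=l}|m|^{-2}|q|^{-2}$ is at most $C|l|^{-2}\log(2|l|)$. For $|l|\le K$, its part with $\max(|m|,|q|)>K$ is at most $CK^{-2}\log K$. So, with $h=\Pi\big(B(\omega)-B(\Pi\omega)\big)$,
$$\|B_l(\omega)\|_{L^r}\le Cr|l|\sqrt{\log(2|l|)},\qquad\|h\|_{-3}\prec K^{-1}.\tag{2.4}$$

**The martingale.** For (E),
$$\begin{aligned}d[M_l,M_m]&=\big(2\nu|l|^2\mathbf 1_{l+m=0}+R_{lm}\big)dt,\\ R_{lm}&=-4\nu\sum_k\theta_k^2(a_k\cdot l)(a_k\cdot m)\,{:}\omega_{l-k}\omega_{m+k}{:}\,.\end{aligned}\tag{2.5}$$
For (NS) the first line holds with $R=0$. Since $\sum\theta_k^4\le\delta^2$, (2.3) gives $\|R_{lm}\|_{L^r}\le Cr\delta|l||m|$.

Thus every white-noise solution of either equation satisfies
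$$\|\omega_l(t)-\omega_l(t')\|_{L^r}\le Cr\big(|l||t-t'|^{1/2}+|l|^2|t-t'|\big).\tag{2.6}$$
Applying (R2) with $2|l|$ in place of $K$, and then summing over $l$, gives
$$\big\|\sup_t|\omega_l|\big\|_{L^r}\le C\big(r\log(2|l|)\big)^C,\qquad\sup_t\|\omega-\Pi\omega\|_{-s}\prec K^{1-s}.\tag{2.7}$$

## 3. Stability of the Galerkin system

Let $\omega$ be a white-noise solution of (E) or (NS). Call $\bar M$ *admissible* if it is an $E_K$-valued Brownian motion, independent of $\omega(0)$, with $[\bar M_l,\bar M_m](t)=2\nu|l|^2t\mathbf 1_{l+m=0}$. It need not be adapted to the filtration of $\omega$. Solve
$$dy=\big(\nu\Delta y+\Pi B(y)\big)dt+d\bar M,\qquad y(0)=\Pi\omega(0).$$
The vector field $\Pi B$ on $E_K$ is divergence free and tangent to the spheres of $\|\cdot\|_0$. So $y$ is global and stationary, and its marginal is the standard Gaussian measure $\mu_K$. It also satisfies (2.6).

Put $x=\Pi\omega$, $\xi=x+y$ and $M^\pm=\Pi M\pm\bar M$. Define
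$$\zeta(t)=\int_0^tS(t-t')\,dM^-,\qquad\eta(t)=\int_0^tS(t-t')\,\Pi B(\zeta,\xi)\,dt',$$
$$\Xi=\sup_{t\le T}\big(\|\zeta\|_{-s}+\|\eta\|_{-1}\big).$$
The integral $\zeta$ is defined pathwise by integration by parts.

**Proposition 4.** For every admissible $\bar M$,
$$\Big\|\sup_t\|\omega-y\|_{-s}\Big\|_{L^p}\le C_p(\log K)^C\big(K^{1-s}+\|1\wedge\Xi\|_{L^{2p}}\big).$$

For a solution of (NS) we may take $\bar M=\Pi M$, and then $\Xi=0$. The law of $y$ does not depend on any of the choices. The triangle inequality for Wasserstein distances therefore gives, for (E),
$$\mathcal W_{p,s}(\omega)\le C_p(\log K)^C\big(K^{1-s}+\|1\wedge\Xi\|_{L^{2p}}\big).\tag{3.1}$$

We subtract the rough terms as in [DD]. The main point is to obtain a Gronwall factor with finite moments of every order.

Put $\gamma=\min(s-1,\frac12)$ and $\sigma=1+\gamma$. For dyadic $J\ge1$, let $f^J$ be the part of $f$ with $J\le|l|<2J$. Write $\|f\|_{\ell^1}=\sum|f_l|$.

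**Lemma 5.** Let $w,f\in E_K$.

(i) $|\langle B(w,f),w\rangle_{-\sigma}|\le C\|f\|_{\ell^1}\|w\|_{-\sigma}^2$.

(ii) $|\langle B(w,f^J),w\rangle_{-\sigma}|\le CJ^{-\gamma}\|u[f^J]\|_\infty\|w\|_{-\sigma}^{1-\gamma}\|w\|_{1-\sigma}^{1+\gamma}$.

*Proof.* (i) The form equals $\sum_{m+q=l}b(m,q)|l|^{-2\sigma}f_mw_q\overline{w_l}$. By Cauchy–Schwarz, it suffices to bound its coefficients by $C|q|^{-\sigma}|l|^{-\sigma}$.

If $|m|\ge\frac12\min(|q|,|l|)$, then $|q|,|l|\le3|m|$. The bound follows from (2.1), since $|l|^{2-\sigma}|q|^{\sigma-1}\le3|m|$.

In the remaining region $|q|\asymp|l|$, and the term of $b$ containing $|q|^{-2}$ is bounded. The substitution $(q,l)\mapsto(-l,-q)$ preserves this region and $w_q\overline{w_l}$, and it reverses the sign of $m^\perp\cdot q$. In the term containing $|m|^{-2}$ we may therefore replace $|l|^{-2\sigma}$ by
$$\tfrac12\big(|l|^{-2\sigma}-|q|^{-2\sigma}\big)=O\big(|m||q|^{-2\sigma-1}\big).$$
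This gives the bound.

(ii) By the divergence form of $B$, the form is a finite combination of integrals $\int u_i[f^J]\,\phi\psi$. Here $\phi$ is a component of $u[w]$ and $\psi$ is a component of $\nabla^2(-\Delta)^{-\sigma}w$. At least one of $\phi,\psi$ must contribute a frequency of size at least $J/2$. So each integral is at most
$$CJ^{-\gamma}\|u[f^J]\|_\infty\big(\|w\|_{\gamma-1}\|w\|_{-2\gamma}+\|w\|_{-1}\|w\|_{-\gamma}\big).$$
All four indices lie in $[-\sigma,1-\sigma]$, and each pair sums to $-1-\gamma$. Interpolation gives (ii). ∎

Call block $J$ *bad* if $\|u[y^J]\|_\infty>J^{\gamma/2}$. Put $V_J(y)=\|y^J\|_{\ell^1}\mathbf 1_{J\text{ bad}}$ and $V=\sum_JV_J$.

**Lemma 6.** For every $\lambda>0$, $\ \sup_K\mathbb E\exp\big(\lambda\int_0^TV(y)\,dt\big)<\infty$.

*Proof.* We use the standard Feynman–Kac argument (see [KL, Appendix 1]). The symmetric part of the generator of $y$ has Dirichlet form
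$$\mathcal D(f)\ge\nu\sum_JJ^2\int|\nabla_Jf|^2d\mu_K,$$
where $\nabla_J$ is the gradient in the variables of block $J$.

In each block, apply the entropy inequality and the Gaussian logarithmic Sobolev inequality $\operatorname{Ent}(f^2)\le2\int|\nabla_Jf|^2$. Summing over $J$ gives
$$\lambda\int Vf^2d\mu_K\le\mathcal D(f)+\Gamma\int f^2d\mu_K,\qquad\Gamma=\sum_J\frac{\nu J^2}2\log\mathbb E\,e^{2\lambda V_J/(\nu J^2)}.$$

A block has $O(J^2)$ modes, so Jensen's inequality gives $\mathbb E\exp\big(4\lambda\|y^J\|_{\ell^1}/(\nu J^2)\big)\le C_\lambda$. The Gaussian field $u[y^J]$ has bounded pointwise variance, so $\mathbb P(J\text{ bad})\le CJ^2e^{-cJ^\gamma}$. Hence
$$\Gamma\le C_\lambda\sum_JJ^2\,\mathbb P(J\text{ bad})^{1/2}\le C_\lambda'.$$

Let $0\le U\le\lambda V$ be smooth with compact support. Multiply the drift $\Pi B$ by a smooth radial cutoff, which keeps it antisymmetric in $L^2(\mu_K)$. For the resulting diffusion, $f_t(y)=\mathbb E_y\exp\int_0^tU$ is smooth with bounded spatial derivatives, and
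$$\frac d{dt}\int f_t^2\,d\mu_K=2\int Uf_t^2\,d\mu_K-2\mathcal D(f_t)\le2\Gamma\int f_t^2\,d\mu_K .$$
Thus $\mathbb E\exp\int_0^TU\le e^{\Gamma T}$. Remove the cutoff by Fatou's lemma. Then let $U\uparrow\lambda V$, which is possible because $V$ is lower semicontinuous. ∎

*Proof of Proposition 4.* By (R2),
$$\Lambda:=1+\sup_t\sum_J\big(\|u[x^J]\|_\infty+\|u[y^J]\|_\infty\big)\prec1 .$$
Put $\tilde\eta=\eta+\int_0^tS(t-t')h\,dt'$, and define $\tilde\Xi$ as $\Xi$ with $\tilde\eta$ in place of $\eta$. By (2.4), (R2) and (R3), $|\tilde\Xi-\Xi|\prec K^{-1}$.

Let $v=x-y$ and $w=v-\zeta-\tilde\eta$. Since $B(x)-B(y)=B(v,\xi)$,
$$\partial_tw=\nu\Delta w+\Pi B(w,\xi)+\Pi B(\tilde\eta,\xi),\qquad w(0)=0 .$$
Let $t_*$ be the first time at which $\|u[v^J]\|_\infty\ge J^{\gamma/2}$ for some $J$.

Before $t_*$, write $\xi=2y+v$. Apply Lemma 5(i) to the bad blocks of $y$. Apply Lemma 5(ii) to the other blocks of $y$ and to all blocks of $v$; the resulting factors $J^{-\gamma/2}$ are summable. By (2.2), $\|B(\tilde\eta,\xi)\|_{-1-\sigma}\le C\Lambda\tilde\Xi$. Absorbing $\|w\|_{1-\sigma}$ into the dissipation by Young's inequality, we get
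$$\frac d{dt}\|w\|_{-\sigma}^2\le C\big(1+V(y)\big)\|w\|_{-\sigma}^2+C\Lambda^2\tilde\Xi^2 .$$
Put $\mathcal E=\exp\big(C\int_0^TV(y)\,dt\big)$. Since $\sigma\le s$, Gronwall's lemma gives $\|v\|_{-s}\le C\Lambda\mathcal E\tilde\Xi$ on $[0,t_*\wedge T]$.

If $t_*\le T$, then for some $J$,
$$J^{\gamma/2}\le\|u[v^J(t_*)]\|_\infty\le\min\big(\Lambda,\ CJ^s\|v(t_*)\|_{-s}\big).$$
This forces $J\le\Lambda^{2/\gamma}$, and hence $1\le C\Lambda^C\mathcal E\tilde\Xi$. Since $\|v\|_{-s}\le\Lambda$ at all times, in every case
$$\sup_{t\le T}\|v\|_{-s}\le C\Lambda^C\mathcal E\,(1\wedge\tilde\Xi).$$
Hölder's inequality, Lemma 6 and (2.7) finish the proof. ∎

## 4. The upper bound in Theorem 2

Take $K=2\delta^{-1/(s-1)}$. Then $K^{-1}\le K^{1-s}\le\delta$ and $\log K\le C\log(2/\delta)$. By (3.1), it suffices to construct an admissible $\bar M$ with $\Xi\prec\delta$.

### 4.1 The coupling

At each instant we use the optimal transport map between two Gaussian laws [OP]. The next lemma combines the familiar $\chi^2$ and trace-norm bounds for its cost, the squared Bures distance.

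**Lemma 7.** Let $P\ge0$ and $Q=\operatorname{diag}(Q_l)>0$ be Hermitian matrices. Put
$$A=Q^{-1/2}(Q^{1/2}PQ^{1/2})^{1/2}Q^{-1/2},$$
so that $A\ge0$ and $AQA=P$. If $P-Q=D'+D''$, then
$$\operatorname{tr}\big(Q(A-I)^2\big)\le\sum_{l,m}\frac{2|D'_{lm}|^2}{Q_l+Q_m}+2\|D''\|_{\rm tr}.$$

*Proof.* Call the left side $\mathsf c$ and the sum $\chi^2$. Let $Y=(A-I)(A+I)^{-1}$. Then $\|Y\|_{\rm op}\le1$ and
$$\sum_{l,m}\tfrac12(Q_l+Q_m)|Y_{lm}|^2=\operatorname{tr}(QY^2)\le\mathsf c .$$
Also $\operatorname{tr}((P-Q)Y)=\operatorname{tr}(Q(A^2-I)Y)=\mathsf c$. Hence $\mathsf c\le\chi\sqrt{\mathsf c}+\|D''\|_{\rm tr}$, which implies the claim. ∎

Regard $E_K$ as a Euclidean space with norm $\|\cdot\|_{-s-1}$. In the normalized Fourier basis of its complexification, the instantaneous covariance of $\Pi M$ is $P=\sum_k\theta_k^2P^k$, where
$$P^k_{lm}=4\nu\,\frac{(a_k\cdot l)(a_k\cdot m)}{|l|^{s+1}|m|^{s+1}}\,\omega_{l-k}\overline{\omega_{m-k}} .$$
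Each $P^k$ is nonnegative, and $Q=\mathbb EP=\operatorname{diag}(2\nu|l|^{-2s})$. The operators $P$, $Q$ and $A$ preserve the real space $E_K$.

By the martingale representation theorem, an extension of the filtered space carries a standard Brownian motion $\beta$ in this Euclidean space with $d\Pi M=AQ^{1/2}d\beta$. Set $\bar M=Q^{1/2}\beta$, which is admissible. Write
$$dM^-=\sum_jG_j\,d\beta^j,\qquad dM^+=\sum_jH_j\,d\beta^j .$$
Then $\sum_j\|G_j\|_{-s-1}^2=\operatorname{tr}(Q(A-I)^2)$.

Let $\Pi^k$ project onto the modes with $\theta_k|l|>1$. Apply Lemma 7 with
$$D''=\sum_k\theta_k^2\,\Pi^k(P^k-\mathbb EP^k)\Pi^k .$$
The trace norm of a nonnegative matrix is its trace, so
$$\|D''\|_{\rm tr}\prec\sum_k\theta_k^2\sum_{|l|>1/\theta_k}|l|^{-2s}\le C\delta^2 .$$
The entry $D'_{lm}$ involves only those $k$ with $\theta_k\min(|l|,|m|)\le1$. Using (2.3) and $Q_lQ_m/(Q_l+Q_m)\le\min(Q_l,Q_m)$, we get
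$$\chi^2\prec\sum_k\theta_k^4\sum_{|m|\le K\wedge\theta_k^{-1}}\ \sum_{|l|\ge|m|}|l|^{-2s}\le C\sum_k\theta_k^{2s}\sum_{|m|\le K}|m|^{-2}\le C\delta^2\log K .$$
The middle step uses $|m|^{4-2s}\le\theta_k^{2s-4}$, which holds because $s\le2$. By Lemma 7 and (R3), at each time,
$$\sum_j\|G_j\|_{-s-1}^2\prec\delta^2,\qquad\|\zeta\|_{-s}\prec\delta.\tag{4.1}$$
In particular $\sum_j\|G_j\|_{-3}^2\prec\delta^2$ and $\|\zeta\|_{-2}\prec\delta$.

### 4.2 The nonlinear error

The norm of $\zeta$ in (4.1) is too weak to estimate $B(\zeta,\xi)$ directly. We integrate by parts in time, in the spirit of the Itô trick of [GJ]. For $f,g\in E_K$ let
$$\Phi(f,g)=\int_0^\infty\Pi B\big(S(\tau)f,S(\tau)g\big)\,d\tau .$$
Its symbol is the symmetric function $c(m,q)=b(m,q)/(\nu(|m|^2+|q|^2))$, and
$$\Phi(\nu\Delta f,g)+\Phi(f,\nu\Delta g)=-\Pi B(f,g).$$

We have $d\xi=(\nu\Delta\xi+F)dt+dM^+$ with $F=\Pi B(\omega)+\Pi B(y)$. Itô's formula gives
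$$\Pi B(\zeta,\xi)\,dt=-d\Phi(\zeta,\xi)+\big(\Phi(\zeta,F)+\mathcal R\big)dt+\sum_j\big(\Phi(G_j,\xi)+\Phi(\zeta,H_j)\big)d\beta^j .\tag{4.2}$$
In the bracket term $\mathcal R$, the mixed brackets of $M$ and $\bar M$ cancel because $c$ is symmetric. Hence
$$\mathcal R_l=\sum_{m+q=l,\ |m|,|q|\le K}c(m,q)R_{mq}.$$
By (2.1) and $R_{mq}\prec\delta|m||q|$, we get $\mathcal R_l\prec\delta|l|^2\sum_{|m|\le K}|m|^{-2}$. Therefore $\|\mathcal R\|_{-3}\prec\delta$.

For the other terms, put $\lambda_\tau=e^{-\nu\tau/4}\min(K,\tau^{-1/2})$. Then
$$\int_0^\infty\lambda_\tau^2\,d\tau\le C\log K,\qquad\sum_{|l|\le K}e^{-2\nu\tau|l|^2}\le C\lambda_\tau^2,$$
and $\|S(\tau)f\|_{\alpha+i}\le C\lambda_\tau^i\|f\|_\alpha$ on $E_K$ for $i=1,2$. Moreover,
$$\begin{gathered}\|u[S(\tau)\xi]\|_\infty\prec1,\qquad\|\nabla u[S(\tau)\xi]\|_\infty\prec\lambda_\tau,\\ \|u[S(\tau)F]\|_\infty\prec\lambda_\tau,\qquad\Big\|\sum_j|u[S(\tau)H_j]|^2\Big\|_\infty\prec\lambda_\tau^2 .\end{gathered}\tag{4.3}$$
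By (R2), it suffices to check these at a fixed point $z$.

- The first two hold because $x$ and $y$ each have law $\mu_K$.
- The third follows from (2.3) and $\sum_{m+q=l}b(m,q)^2\le C|l|^2\log K$.
- The fourth quantity is the bracket rate of $u[S(\tau)M^+](z)$. It is at most twice the sum of the corresponding rates for $\Pi M$ and $\bar M$. The rate for $\bar M$ is $2\nu\sum_{|l|\le K}e^{-2\nu\tau|l|^2}$. The rate for $\Pi M$ has the same mean and is a sum of squares of Gaussian variables, so its $L^r$ norm is at most $Cr$ times that mean.

Insert (2.2), (4.1) and (4.3) into the integral defining $\Phi$. In each of the following four cases the integrand is $\prec\delta\lambda_\tau^2$, so
$$\|\Phi(\zeta,\xi)\|_{-1}\prec\delta,\qquad\|\Phi(\zeta,F)\|_{-2}\prec\delta,$$
$$\Big(\sum_j\|\Phi(G_j,\xi)\|_{-2}^2\Big)^{1/2}\prec\delta,\qquad\Big(\sum_j\|\Phi(\zeta,H_j)\|_{-2}^2\Big)^{1/2}\prec\delta .$$

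Now convolve (4.2) with $S$. Since $\zeta(0)=0$,
$$\int_0^tS(t-t')\,d\Phi(\zeta,\xi)=\Phi(\zeta,\xi)(t)+\int_0^tS(t-t')\,\nu\Delta\Phi(\zeta,\xi)\,dt' .$$
Rule (R3) yields $\|\eta(t)\|_{-1}\prec\delta$ for each $t$.

By their defining equations, $\zeta$ and $\eta$ have increments $\prec K^C|t-t'|^{1/2}$. Since $\delta\ge K^{-1}$, (R2) gives $\Xi\prec\delta$. This proves the upper bound in Theorem 2. ∎

## 5. The upper bound in Theorem 1

When $\delta$ is not small, $R_{lm}$ need not be small. We show that its time integral is small whenever $\rho$ is. Write
$$[\![X]\!]=\Big\|\sup_{t\le T}\Big|\int_0^tX\,dt'\Big|\,\Big\|_{L^2}.$$

### 5.1 High modes average themselves

On $\mathbb Z_0^2$ consider the Markov kernel
$$\mathsf P(q,q-k)=2\theta_k^2(a_k\cdot q)^2/|q|^2 .$$
It never jumps to $0$. It is reversible for the weights $|q|^2$, because $a_k\cdot q=a_k\cdot(q-k)$. This is the jump chain of the known equation for the mean spectrum of a Kraichnan passive scalar. Discrete inequalities for that equation are used in [LTZ].

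For $0<\epsilon\le\frac12$, let $\pi_l(q)=\epsilon\sum_{n\ge0}(1-\epsilon)^n\mathsf P^n(l,q)$. This is a probability distribution in $q$.

**Lemma 8.** For every spectrum, $\pi_l(q)\le6\sqrt\epsilon$ and $\sum_q\pi_l(q)|q|^{-1/2}\le C|l|^{-1/4}$.

*Proof.* Fix $q$ and put $g(l)=\pi_l(q)$, so that $g=\epsilon(I-(1-\epsilon)\mathsf P)^{-1}\mathbf 1_q$. By the strong Markov property, $g\le g(q)$. Set
$$\|g\|^2=\sum_l|l|^2g(l)^2<\infty,\qquad \mathsf D_k=\sum_l(a_k\cdot l)^2\big(g(l)-g(l-k)\big)^2 .$$
Testing the resolvent equation against $g$ gives
$$\epsilon\|g\|^2+(1-\epsilon)\sum_k\theta_k^2\mathsf D_k=\epsilon|q|^2g(q).\tag{5.1}$$

If $a_k\cdot q\ne0$, the line $q+\mathbb Zk$ avoids $0$. On this line $|a_k\cdot l|=|a_k\cdot q|\le|l|$. Telescoping $g^2$ along it and applying Cauchy–Schwarz gives
$$(a_k\cdot q)^2g(q)^2\le2\|g\|\,\mathsf D_k^{1/2}.$$
Sum with weights $\theta_k^2$ and use (5.1):
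$$\tfrac12|q|^2g(q)^2\le2\|g\|\Big(\sum_k\theta_k^2\mathsf D_k\Big)^{1/2}\le2\sqrt{2\epsilon}\,|q|^2g(q).$$
This proves the first bound.

Reversibility gives $\pi_l(q)=|q|^2|l|^{-2}\pi_q(l)\le|q|^2/|l|^2$. For the second bound, use this where $|q|\le|l|^{1/2}$, and use $\sum_q\pi_l(q)=1$ elsewhere. ∎

**Proposition 9.** For every spectrum, every white-noise solution of (E), $j\in\mathbb Z^2$ and $l\in\mathbb Z_0^2$,
$$[\![\,{:}\omega_l\omega_{j-l}{:}\,]\!]\le C(1+|j|)^2|l|^{-1/20}.$$

*Proof.* Put $X_q={:}\omega_q\omega_{j-q}{:}$. By Itô's formula and (2.5),
$$\begin{aligned}dX_q={}&\Big[-\nu\big(|q|^2+|j-q|^2\big)X_q+4\nu\sum_k\theta_k^2(a_k\cdot q)\big(a_k\cdot(q-j)\big)X_{q-k}\Big]dt\\&+\big(\omega_qB_{j-q}(\omega)+\omega_{j-q}B_q(\omega)\big)dt+\omega_q\,dM_{j-q}+\omega_{j-q}\,dM_q .\end{aligned}$$
The square bracket equals $2\nu|q|^2(\mathsf PX-X)_q$ up to an error of $L^2$ norm at most $C(1+|j|)^2|q|$.

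By (2.4), (2.7) and Doob's inequality, the time suprema of $X_q$ and of the integral of the second line have $L^2$ norm at most $C(1+|j|)^2|q|^{3/2}$. Dividing by $|q|^2$ gives
$$[\![(X-\mathsf PX)_q]\!]\le C(1+|j|)^2|q|^{-1/2}.$$

The resolvent identity reads
$$X_l=\sum_q\pi_l(q)X_q+\frac{1-\epsilon}\epsilon\sum_q\pi_l(q)(X-\mathsf PX)_q ,$$
and both series converge absolutely in $L^2$. By (2.3) and Lemma 8, the first has $L^2$ norm at most $C\|\pi_l\|_{\ell^2}\le C\epsilon^{1/4}$. Therefore
$$[\![X_l]\!]\le C\epsilon^{1/4}+C\epsilon^{-1}(1+|j|)^2|l|^{-1/4}.$$
Take $\epsilon=\frac12|l|^{-1/5}$. ∎

For $|l|\le K$ and $k\ne l$ we have $|k|\le2K|l-k|$. So (2.5), Proposition 9 and Jensen's inequality give
$$[\![R_{lm}]\!]\le CK^5\sum_k\theta_k^2|k|^{-1/20}\le CK^5\rho^{1/20},\qquad|l|,|m|\le K.\tag{5.2}$$

### 5.2 From brackets to a coupling

Strong approximations of vector martingales by blocking are classical. We prove the version we need.

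**Lemma 10.** Let $Z$ be a continuous $\mathbb R^d$-valued martingale with $Z(0)=0$ and
$$\mathbb E\sup_{t\le T}\big\|[Z](t)-tI\big\|_{\rm op}\le\epsilon^2 .$$
On an extension of the probability space there is a standard Brownian motion $\beta$, independent of $\mathcal F_0$, with
$$\mathbb E\big[1\wedge\sup_t|Z-\beta|\big]\le C\sqrt d\,\epsilon^{1/8}.$$

*Proof.* We may assume $0<\epsilon\le1$. From the first time at which $\|[Z](t)-tI\|_{\rm op}=\epsilon$, continue $Z$ with an independent Brownian motion. This changes $Z$ with probability at most $\epsilon$. So we may assume $\|[Z](t)-tI\|_{\rm op}\le\epsilon$ throughout.

Split $[0,T]$ into $n=\lceil\epsilon^{-1/2}\rceil$ intervals of length $\tau$, and let $\Delta_i$ denote the increment over the $i$-th. The matrix $\Sigma_i=(\tau+2\epsilon)I-\Delta_i[Z]$ satisfies $0\le\Sigma_i\le4\epsilon I$. Take standard Gaussian vectors $g_i$, independent of each other and of everything else, and put
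$$U_i=\Delta_iZ+\Sigma_i^{1/2}g_i .$$
Integrate out $g_i$, and use the bounded martingale $\exp\big(\mathrm i\lambda\cdot Z+\frac12\lambda\cdot[Z]\lambda\big)$. This shows that, given the past and $g_1,\dots,g_{i-1}$, the characteristic function of $U_i$ is $e^{-(\tau+2\epsilon)|\lambda|^2/2}$. So the $U_i$ are i.i.d. Gaussian and independent of $\mathcal F_0$.

Let $\beta$ have increments $(1+2\epsilon/\tau)^{-1/2}U_i$, filled in with independent Brownian bridges. There are three errors.

- By Doob's inequality, the added Gaussians contribute at most $C\sqrt{dn\epsilon}$ in $L^2$.
- The rescaling contributes at most $C\sqrt d\,\epsilon/\tau$ in $L^2$.
- The largest oscillation of $Z$ or $\beta$ over one interval has fourth moment at most $Cnd^2(\tau+2\epsilon)^2\le Cd^2\epsilon^{1/2}$.

Adding these gives the claim. ∎

Apply Lemma 10 to $Z=(-2\nu\Delta)^{-1/2}\Pi M$ in $(E_K,\|\cdot\|_0)$. Here $d\le CK^2$, and by (5.2) we may take $\epsilon^2=CK^7\rho^{1/20}$. The process $\bar M=(-2\nu\Delta)^{1/2}\beta$ is admissible.

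Integration by parts gives $|\zeta_l|\le2\sup_t|M_l^-|$. By (2.2), $\Xi\le CK^C\Lambda\sup_t|Z-\beta|$. Hölder's inequality and (3.1) now give
$$\mathcal W_{p,s}(\omega)\le C_p\big(K^{(1-s)/2}+K^C\rho^{c/p}\big).$$
Choosing $K=2\rho^{-c'}$, with $c'>0$ small depending on $p$, proves the upper bound in Theorem 1. ∎

## 6. Lower bounds

Transport noise pushes $\omega$ preferentially in the directions $\mathcal T_k\omega$. We detect this at frequencies slightly above $\max(|k|,1/\theta_k)$.

**Proposition 11.** For $L\ge1$, let $n(L)$ be the cardinality of $\mathcal K=\{k:|k|\le L,\ \theta_k\ge1/L\}$. For every spectrum and every white-noise solution of (E),
$$\mathcal W_{p,s}(\omega)\ge c_p\sqrt{n(L)}\,\big(L\sqrt{\log2L}\big)^{-s}.$$

*Proof.* Let $J=C_0L\sqrt{\log2L}$ and $t=c_0J^{-2}$. We first choose $c_0\le T$ small, and then $C_0\ge3$ large. For a path $f$, put
$$\phi=\Pi_{2J}f(0),\qquad\psi=\Pi_J\big(f(t)-S(t)f(0)\big),$$
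$$Y_k(f)=\langle\psi,\mathcal T_k\phi\rangle_0=\int e^{-ik\cdot z}a_k\cdot(\psi\nabla\phi)\,dz .$$
Take any coupling of $\omega$ and $\bar\omega$. By the gluing lemma, we may realize it on a space that also carries the $W^k$ driving $\omega$. Put $b_k=W^k(t)/\sqrt t$.

*Step 1: the statistics separate the two laws.* Let $k\in\mathcal K$. For either equation, $g_k=\Pi_J\mathcal T_k\omega(0)$ is $\mathcal F_0$-measurable and $\mathbb E\|g_k\|_0^4\le CJ^8$. The mild formulation gives
$$Y_k(\omega)=\Big\langle\int_0^tS(t-t')\,dM,\ g_k\Big\rangle_0+\int_0^t\big\langle S(t-t')B(\omega),g_k\big\rangle_0\,dt' .$$
By (2.4), the last term has $L^2$ norm at most $CtJ^4\sqrt{\log J}\le CJ^2\sqrt{\log J}$.

For (NS), the first term has $L^2$ norm at most $C\sqrt t\,J^3$. Hence
$$\|Y_k(\bar\omega)\|_{L^2}\le CJ^2\sqrt{\log J}.$$

For (E), Itô's isometry shows that the expectation of the first term times $\overline{W^k(t)}$ equals
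$$2\sqrt\nu\,\theta_k\int_0^t\sum_{|l|\le J}e^{-\nu|l|^2(t-t')}(a_k\cdot l)^2\,\mathbb E\big[\omega_{l-k}(t')\overline{\omega_{l-k}(0)}\big]\,dt' .$$
The term $l=k$ vanishes. For $l\ne k$, the real part of the expectation is $1-\frac12\mathbb E|\omega_{l-k}(t')-\omega_{l-k}(0)|^2$. By (2.6), this is at least $\frac12$ when $c_0$ is small. Also $\sum_{|l|\le J}(a_k\cdot l)^2\ge cJ^4$. Thus, for $C_0$ large,
$$\operatorname{Re}\mathbb E\big[(Y_k(\omega)-Y_k(\bar\omega))\overline{b_k}\big]\ge\frac{cJ^3}L-CJ^2\sqrt{\log J}\ge J^2\sqrt{\log J}.\tag{6.1}$$

*Step 2: the statistics are controlled by the distance.* Let $D=\sup_{[0,T]}\|\omega-\bar\omega\|_{-s}$. Let $(\phi,\psi)$ correspond to $\omega$ and $(\phi',\psi')$ to $\bar\omega$. The vector fields $a_ke^{ik\cdot z}$ are orthonormal, so Bessel's inequality gives
$$\Big(\sum_{k\in\mathcal K}|Y_k(\omega)-Y_k(\bar\omega)|^2\Big)^{1/2}\le\|\psi\nabla\phi-\psi'\nabla\phi'\|_{L^2}\le CJ^sD\big(\|\nabla\phi\|_\infty+J\|\psi'\|_\infty\big).$$
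The field $\nabla\phi$ is Gaussian, and $\psi'$ is a difference of two Gaussian fields. By Gaussian tails and a grid of $O(J^2)$ points, the last bracket has $L^r$ norm at most $C_rJ^2\sqrt{\log J}$ for every $r$. Also $(\sum_{k\in\mathcal K}|b_k|^2)^{1/2}$ has $L^r$ norm at most $C_r\sqrt{n(L)}$.

Sum (6.1) over $\mathcal K$ and apply Hölder's inequality, using $p>1$. This gives
$$n(L)\le C_p\sqrt{n(L)}\,J^s\|D\|_{L^p},$$
which is the claim. ∎

**End of the proof of Theorem 1.** We have $\rho\le\frac\rho2+\sum_{|k|\le2/\rho}\theta_k^2$. So some $k$ with $|k|\le2/\rho$ has $\theta_k\ge c\rho^{3/2}$. Then $n(C\rho^{-3/2})\ge1$, and Proposition 11 gives $\mathcal W_{p,s}\ge c_p\rho^4$.

Since $\sum_k(\theta^n_k)^2=1$, we have $\rho(\theta^n)\to0$ if and only if $\theta^n_k\to0$ for each $k$. By (2.7), every moment of $\sup_t\|\omega\|_{-s}$ is bounded uniformly over all solutions. Hence convergence in law in $C([0,T];H^{-s})$ is equivalent to $\mathcal W_{p,s}\to0$. This holds for all $s\in(1,2]$, which proves the criterion. ∎

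**End of the proof of Theorem 2.** Let $L_0$ be the least dyadic number with $L_0^{2-2s}\le\delta^2/2$. The modes with $\theta_k<1/L_0$ contribute at most $\delta^2/2$ to $\sum\theta_k^{2s}$. Group the other modes by the dyadic size of $\theta_k$. There are at most $C\log(2/\delta)$ groups, so some dyadic $L\le L_0$ satisfies
$$L^{-2s}\,\#\{k:\theta_k\ge1/L\}\ge c\,\delta^2/\log(2/\delta).$$
Since $\theta_k\le\Theta/|k|$, all these $k$ satisfy $|k|\le\Theta L$ and are counted by $n(\Theta L)$. Proposition 11 gives $\mathcal W_{p,s}\ge c_{p,\Theta}\,\delta\log^{-(1+s)/2}(2/\delta)$, which implies the stated bound. ∎

**Proof of Corollary 3.** For (1.1) we have $\delta\asymp\varepsilon_N^s$, because $\sum|k|^{-2s}<\infty$. The upper bound is then Theorem 2. The lower bound is Proposition 11 with $L=1/\varepsilon_N$, for which $n(L)\ge4$. ∎
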